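\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand\N{\mathbb{N}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\calR{\mathcal{R}}
\newcommand\calV{\mathcal{V}}
\newcommand\calW{\mathcal{W}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large\bf Deciding Regularity of Weighted Parikh Automata\\
in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted Parikh automaton is a weighted finite automaton with counters,
which are submitted to a semilinear test at the end of the run.
We prove that it is decidable whether the counters can be removed, that is,
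whether such an automaton is equivalent to an ordinary weighted automaton.
The weights may come from any explicitly given finitely generated field, of
any characteristic. On the way we decide equivalence over the same fields,
a problem recently listed as out of reach of known techniques.
It follows that regularity is decidable for weakly unambiguous, and even for
finitely ambiguous, Parikh automata. It also follows that Parikh automata
which count their accepting runs modulo a prime have decidable emptiness,
inclusion and regularity problems, although their languages need not be
semilinear. Our main tool, derived from Shirshov's height theorem, is a
bounded language which depends only on the alphabet and the number of states
and on which all these questions can be tested.
\end{abstract}

\section{Introduction}

The theory of weighted automata, as presented by Berstel and Reutenauer in
{\em Noncommutative Rational Series with Applications} \cite{BR11}, rests on
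a finiteness principle due to Sch\"utzenberger \cite{Sch61}.
Over a field, the vectors reachable in an automaton span a space of finite
dimension, so that equivalence and minimization become linear algebra.
Unambiguous automata inherit these algorithms, since their languages are
described by counting runs. The principle is lost as soon as the automaton
is given unbounded storage.

Klaedtke and Rue\ss\ \cite{KR03} studied one of the mildest forms of such
storage. A {\em Parikh automaton} increments finitely many counters while it
reads its input, and at the end checks that their values lie in a semilinear
set. Emptiness is decidable for these automata, but universality and
regularity are not \cite{KR03,CFM12,CFM13}.

Cadilhac, Finkel and McKenzie \cite{CFM13} showed that inclusion and
regularity become decidable if the underlying finite automaton is
unambiguous. Bostan, Carayol, Koechlin and Nicaud \cite{BCKN20} later
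considered the larger class of {\em weakly unambiguous} automata, in which a
word may have many runs but at most one of them passes the final test.
They identified this class with that of the unambiguous two-way
reversal-bounded counter machines, and decided inclusion by showing that the
generating series of its languages are holonomic.
For weighted Parikh automata in general, Clemente \cite{Cle24} names
equivalence among the problems beyond the reach of current techniques.

In this paper we settle both equivalence and regularity for the weighted
model. Let us indicate where the difficulty lies.
Over $\Q$, equivalence alone can be approached as in \cite{BCKN20}: a series
$f$ is zero iff the holonomic series $\sum_w f(w)^2s^{|w|}$ is zero.
This argument needs positivity and fails in characteristic $p$.
Nor does it decide regularity, even over $\Q$, because a generating series
forgets the order of the letters.

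Our results hold over every explicitly given finitely generated field, for
instance $\Q$, a number field, a finite field or $\F_p(t)$. We prove the
following.
\begin{itemize}
\item It is decidable whether a weighted Parikh automaton is equivalent to a
weighted automaton without counters, and such an automaton can be computed
when it exists (Theorem~\ref{regular}).
\item Equivalence of weighted Parikh automata is decidable
(Theorem~\ref{equiv}).
\end{itemize}
For languages we deduce two consequences.
\begin{itemize}
\item Regularity is decidable for finitely ambiguous Parikh automata
(Corollary~\ref{finamb}). To our knowledge this was not known even in the
weakly unambiguous case.
\item The languages obtained by counting accepting runs modulo a fixed prime
have decidable emptiness, universality, inclusion and regularity problems
(Corollary~\ref{modp}). Semilinear methods do not apply to these languages:
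$\{a^{2^i-1}\mid i\ge1\}$ is one of them.
\end{itemize}

What replaces finite dimension is a polynomial identity.
The transition matrices of a Parikh automaton have entries in a commutative
ring, and so Shirshov's height theorem \cite{Shi57} allows us to rewrite every
word as a linear combination of words from one bounded language
$b_1^*\cdots b_h^*$. On this language the automaton is described by a power
series in commuting variables, which is the constant term of a rational
function. The use of Shirshov's theorem to prove regularity goes back to
Restivo and Reutenauer \cite{RR83,RR84}. Our treatment of constant terms
follows Lipshitz \cite{Lip88} in characteristic zero, and Christol
\cite{Chr79} and Sharif and Woodcock \cite{SW88} in characteristic $p$; see
also \cite{Fur67,AB13}. We prove the versions that we need.

Section~2 fixes the model. Section~3 constructs the bounded language.
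Section~4 analyses automata on bounded languages and gives the decision
procedures. Section~5 lists some questions which remain.

\section{Preliminaries}

\subsection{Fields and series}

Throughout, $K$ is an {\em explicit field}. By this we mean that $K$ is
given as a finite tower of simple extensions of $\Q$ or $\F_p$, each either
transcendental or specified by a minimal polynomial.
Arithmetic in $K$ is effective. In characteristic zero, polynomials over $K$
can be factored effectively \cite[Chapter~19]{FJ08}. Their integer roots can
also be computed: expand the coefficients in the basis given by the tower,
clear denominators, and obtain a system of polynomials over $\Q$.

A {\em series} is a map $f\colon\Sigma^*\to K$, where $\Sigma$ is a finite
alphabet. We extend $f$ linearly to the algebra $K\langle\Sigma\rangle$ of
linear combinations of words. The {\em support} of $f$ is
$\{w\mid f(w)\neq0\}$. Its {\em syntactic ideal} is the two-sided ideal
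\[
J_f=\{\,g\in K\langle\Sigma\rangle\mid f(ugu')=0
\text{ for all }u,u'\in\Sigma^*\,\}.
\]
We call $f$ {\em recognizable} if it is computed by a weighted automaton,
i.e.\ if $f(w)=\alpha\,\nu(w)\,\beta$ for a row vector $\alpha$, a column
vector $\beta$, and a morphism $\nu$ from $\Sigma^*$ to square matrices over
$K$.

\subsection{Weighted Parikh automata}

A subset of $\N^k$ is {\em linear} if it has the form
$m_0+\N m_1+\cdots+\N m_r$, and {\em semilinear} if it is a finite union of
linear sets. A {\em constraint} is a map $\gamma\colon\N^k\to K$ given as a
linear combination of characteristic functions of semilinear sets.

\begin{defi}
A {\em weighted Parikh automaton} with states $1,\dots,n$ and $k$ counters
consists of a finite set of transitions $(i,a,m,j)$, where $i,j$ are states,
$a\in\Sigma$ and $m\in\N^k$, a weight in $K$ for each transition, and a
constraint $\gamma_{ij}$ for each pair of states.
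The value of a path from $i$ to $j$ is the product of the weights of its
transitions, multiplied by $\gamma_{ij}(m)$, where $m$ is the sum of their
vectors. The automaton {\em computes} the series which maps $w$ to the sum of
the values of all paths labelled $w$.
\end{defi}

Initial and final weights are absorbed in the constraints. A counter with
negative updates can be written as a difference of two counters.
For $k=0$ we obtain exactly the recognizable series.

An ordinary Parikh automaton is the special case in which all weights are
$1$, and $\gamma_{ij}$ is the characteristic function of a semilinear set if
$i$ is initial and $j$ is final, and is $0$ otherwise.
Over $\Q$ its series counts accepting runs, and over $\F_p$ it counts them
modulo $p$. The automaton is {\em finitely ambiguous} if the number of
accepting runs on a word is bounded by a constant, and {\em weakly
unambiguous} if it is bounded by $1$.

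\begin{exam}
Take one state, one letter $a$, and two transitions with vectors $(1,0)$ and
$(0,1)$. With the test $m_1=m_2$, the word $a^{2j}$ has $\binom{2j}{j}$
accepting runs, and words of odd length have none. This series is not
recognizable over $\Q$, since its generating function is $(1-4s^2)^{-1/2}$.
It is recognizable over $\F_2$, since $\binom{2j}{j}$ is even for $j\ge1$.
With the test $m_1=m_2+1$, the word $a^{2j+1}$ has $\binom{2j+1}{j}$
accepting runs. This number is odd iff $j+1$ is a power of $2$, so the
support over $\F_2$ is $\{a^{2^i-1}\mid i\ge1\}$.
\end{exam}

The series computed by weighted Parikh automata are effectively closed under
linear combinations, by disjoint union. They are also effectively closed under
pointwise product, by the product construction on disjoint sets of counters.

\subsection{Matrices and generating functions}

Let $z=(z_1,\dots,z_k)$ be commuting variables and write
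$z^m=z_1^{m_1}\cdots z_k^{m_k}$. Given an automaton, let $\mu(a)$ be the
$n\times n$ matrix over $K[z]$ whose entry $(i,j)$ is the sum of the terms
$c\,z^m$, taken over the transitions $(i,a,m,j)$, where $c$ is the weight of
the transition. Extend $\mu$ to a morphism of $K$-algebras on
$K\langle\Sigma\rangle$. The series $f$ of the automaton is then
\begin{equation}\label{tau}
f=\tau\circ\mu,\qquad\text{where}\qquad
\tau(M)=\sum_{i,j}\ \sum_{m\in\N^k}\gamma_{ij}(m)\,[z^m]M_{ij}
\end{equation}
and $[z^m]$ extracts a coefficient. The map $\tau$ is linear over $K$, though
not over $K[z]$. In particular $\ker\mu\subseteq J_f$.

Every semilinear set is a finite disjoint union of linear sets with linearly
independent periods \cite{ES69,Ito69}. Such a decomposition can be found by
search, because equality and disjointness of semilinear sets are decidable
\cite{GS66}. Hence, for variables $x=(x_1,\dots,x_k)$, the power series
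$\Gamma_{ij}(x)=\sum_m\gamma_{ij}(m)x^m$ can be written effectively as a
linear combination of fractions
\begin{equation}\label{gf}
\frac{x^{m_0}}{(1-x^{m_1})\cdots(1-x^{m_r})},\qquad m_1,\dots,m_r\neq0 .
\end{equation}

\section{A bounded test language}

Order $\Sigma$ linearly. Write $u\succ v$ if $u=wau'$ and $v=wbv'$ for some
letters $a>b$. This relation is transitive, and it is a linear order on the
words of any fixed length. A word is {\em $d$-divisible} if it has a factor
$u_1\cdots u_d$ with $u_1\succ u_2\succ\cdots\succ u_d$.

We use two classical results. The first is Shirshov's height theorem, with
the explicit bound of Belov and Kharitonov.

\begin{thm}[\cite{Shi57,BK12}]\label{shirshov}
Let $d\ge3$. Every word over $\Sigma$ which is not $d$-divisible is a product
of at most $2^{87}\,|\Sigma|\,d^{\,12\log_3d+48}$ powers of words of length
less than $d$.
\end{thm}

\begin{thm}[Amitsur and Levitzki \cite{AL50}]\label{al}
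Any $n\times n$ matrices $M_1,\dots,M_{2n}$ over a commutative ring satisfy
$\sum_{\sigma\in S_{2n}}\sgn(\sigma)\,M_{\sigma(1)}\cdots M_{\sigma(2n)}=0$.
\end{thm}

Adding an idle state if necessary, we assume $n\ge2$. List the nonempty words
of length less than $2n$. Repeat this list $H$ times, where $H$ is an integer
exceeding the bound of Theorem~\ref{shirshov} for $d=2n$, and call the
resulting sequence $b_1,\dots,b_h$. For $e\in\N^h$ put
\[
b^e=b_1^{e_1}\cdots b_h^{e_h}.
\]
The sequence is computable from $\Sigma$ and $n$, and every word which is not
$2n$-divisible has the form $b^e$.

\begin{thm}\label{test}
Let $f$ be computed by a weighted Parikh automaton with $n$ states.
\begin{itemize}
\item[(a)] Every word is congruent modulo $J_f$ to a linear combination of
words $b^e$.
\item[(b)] $f=0$ iff $f(b^e)=0$ for all $e\in\N^h$.
\item[(c)] An element $g\in K\langle\Sigma\rangle$ lies in $J_f$ iff
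$f(b^e\,g\,b^{e'})=0$ for all $e,e'\in\N^h$.
\end{itemize}
\end{thm}

\begin{proof}
We prove (a) for the words $w$ of a fixed length, by induction along $\succ$.
If $w$ is not $2n$-divisible, then $w=b^e$ for some $e$.
Otherwise $w=u\,u_1\cdots u_{2n}\,u'$ with $u_1\succ\cdots\succ u_{2n}$.
For $\sigma\in S_{2n}$ let $w_\sigma=u\,u_{\sigma(1)}\cdots u_{\sigma(2n)}\,u'$.
By Theorem~\ref{al},
\[
w+\sum_{\sigma\neq{\rm id}}\sgn(\sigma)\,w_\sigma\ \in\ \ker\mu\ \subseteq\ J_f .
\]
Let $\sigma\neq{\rm id}$, and let $i$ be least with $\sigma(i)\neq i$.
Then $\sigma(i)>i$, so $u_i\succ u_{\sigma(i)}$ and therefore
$w\succ w_\sigma$. Since $|w_\sigma|=|w|$, the induction hypothesis applies
to $w_\sigma$. This proves (a).

Part (b) follows because $f$ vanishes on $J_f$. For (c), apply (a) to the two
words $u,u'$ in $f(ugu')$ and use that $J_f$ is a two-sided ideal.
\end{proof}

\section{Deciding equivalence and regularity}

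\subsection{Automata on bounded languages}

Fix a weighted Parikh automaton with series $f$. Let $y$ be a finite tuple of
variables and let $s$ be one more variable. Given words $v_1,\dots,v_g$ and
monomials $t_1,\dots,t_g\neq1$ in $y$ and $s$, we consider
\begin{equation}\label{phi}
\Phi=\sum_{e\in\N^g}f(v_1^{e_1}\cdots v_g^{e_g})\;t_1^{e_1}\cdots t_g^{e_g}
\ \in\ K[[y,s]] .
\end{equation}
Let $E$ be the field of fractions of $K[[y]]$. We view $\Phi$ as an element
of $E[[s]]$. Orders and degrees refer to $s$ unless we say otherwise.
Both decision procedures rely on the following bound.

\begin{prop}\label{bound}
From the automaton, the words $v_i$ and the monomials $t_i$, one can compute
$\delta\in\N$ with the following properties.
\begin{itemize}
\item[(a)] If $\Phi\neq0$, then $\ord\Phi\le\delta$.
\item[(b)] If $\Phi=A/C$ for coprime $A,C\in E[s]$, then
$\deg A\le\delta$ and $\deg C\le\delta$.
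\end{itemize}
\end{prop}

Both statements are trivial for $\Phi=0$, so in verifying them we may assume
$\Phi\neq0$. We first write $\Phi$ as a constant term. Let
\[
\calR=K[[x]][x_1^{-1},\dots,x_k^{-1}][[y,s]] .
\]
Thus $\calR$ consists of the power series in $y,s$ each of whose coefficients
is a series in $x$ with exponents bounded from below.
Let $\CT\colon\calR\to K[[y,s]]$ extract the coefficient of $x^0$.

\begin{lemma}\label{ct}
One can compute $P,Q\in K[x,y,s]$ such that $Q$ is a unit of $\calR$ and
$\Phi=\CT(P/Q)$.
\end{lemma}

\begin{proof}
Substitute $x_i^{-1}$ for $z_i$ in $\mu$, and let
\[
G=(I-t_1\mu(v_1))^{-1}\cdots(I-t_g\mu(v_g))^{-1}
 =\sum_{e\in\N^g}\mu(v_1^{e_1}\cdots v_g^{e_g})\,t_1^{e_1}\cdots t_g^{e_g}.
\]
This is a matrix over $\calR$. Since $\CT(x^{-m}\Gamma_{ij})=\gamma_{ij}(m)$,
equation (\ref{tau}) gives $\Phi=\CT\bigl(\sum_{i,j}G_{ij}\Gamma_{ij}\bigr)$.
By Cramer's rule and (\ref{gf}), the sum is a fraction $P/Q$ of polynomials
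in which $Q$ is a product of determinants $\det(I-t_i\mu(v_i))$, factors
$1-x^m$ with $m\neq0$, and a monomial in $x$. Each of these is a unit of
$\calR$.
\end{proof}

The rest of the proof of Proposition~\ref{bound} depends on the
characteristic.

\subsubsection{Characteristic zero}

\begin{lemma}\label{ode}
If $K$ has characteristic zero, one can compute $a_0,\dots,a_r\in K[y,s]$,
with $a_r\neq0$, such that $\sum_{i=0}^r a_i\,\partial_s^i\Phi=0$.
\end{lemma}

\begin{proof}
Let $Q_1=x_1\cdots x_k\,Q$ and $T=P/Q_1$. Then $\Phi$ is the coefficient of
$x^{-\mathbf1}$ in $T$, where $\mathbf1=(1,\dots,1)$.
Let $D$ bound the total degrees of $P$ and $Q_1$ in $(s,x)$.
For $M\in\N$ consider the rational functions
\[
s^a\,\partial_s^{\,b}\,\partial_x^{\,c}\,T,\qquad
a,b\in\N,\quad c\in\N^k,\quad a+b+c_1+\cdots+c_k\le M .
\]
There are $\binom{M+k+2}{k+2}$ of them. Each is a polynomial of total degree
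less than $(M+1)(D+1)$ in $(s,x)$, divided by $Q_1^{M+1}$. So they lie in a
space of dimension at most $((M+1)(D+1))^{k+1}$ over $K(y)$.
For large $M$ they are linearly dependent, and linear algebra finds a
dependence. After clearing denominators it reads
\begin{equation}\label{tele}
\sum_{c}\partial_x^{\,c}\,L_c\,T=0,
\end{equation}
where the $L_c$ are differential operators in $\partial_s$ with coefficients
in $K[y,s]$, not all zero.

Among the $c$ with $L_c\neq0$, choose one which is minimal in the
componentwise order. We extract the coefficient of $x^{-\mathbf1-c}$ in
(\ref{tele}). The term with index $c'$ contributes the coefficient of $x^m$
in $L_{c'}T$, for $m=c'-c-\mathbf1$, multiplied by
\[
\prod_{i=1}^k m_i(m_i-1)\cdots(m_i-c'_i+1).
\]
If $c'_i>c_i$ for some $i$, then $0\le m_i\le c'_i-1$ and this product is
zero. By minimality, only $c'=c$ remains. In that case $m=-\mathbf1$ and the
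product is $\pm\prod_i c_i!\neq0$. Hence $L_c\Phi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound} in characteristic zero]
We apply the usual indicial argument (cf.\ \cite{Abr89}) to the equation of
Lemma~\ref{ode}. Let $\alpha$ lie in an algebraic closure of $E$.
For each $i$ with $a_i\neq0$, let $\lambda_i(s-\alpha)^{o_i}$ be the lowest
term of $a_i$ at $\alpha$. Let $o$ be the minimum of the numbers $o_i-i$, and
put
\[
I_\alpha(m)=\sum_{i:\ o_i-i=o}\lambda_i\,m(m-1)\cdots(m-i+1).
\]
The summands have distinct degrees in $m$, so $I_\alpha$ is a nonzero
polynomial. If a nonzero Laurent series in $s-\alpha$ of order $m$ satisfies
the equation, then comparing coefficients of $(s-\alpha)^{m+o}$ gives
$I_\alpha(m)=0$. Using highest terms instead of lowest terms, we obtain a
nonzero polynomial $I_\infty$ such that $I_\infty(\deg A-\deg C)=0$ for every
nonzero rational solution $A/C$.

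If $a_r(\alpha)\neq0$, then $I_\alpha(m)=a_r(\alpha)\,m(m-1)\cdots(m-r+1)$ has
no negative root. So a rational solution has poles only at roots of $a_r$.
Let $\rho\in\N$ bound the absolute values of the integer roots of $I_0$, of
$I_\infty$, and of $I_\alpha$ for every root $\alpha$ of $a_r$.
To compute $\rho$, factor $a_r$ over $K(y)$ and work in the explicit field
$K(y)(\alpha)$ for one root $\alpha$ of each factor. Conjugate roots give the
same integer roots.

Now $\ord\Phi\le\rho$. If $\Phi=A/C$ in lowest terms, then
$\deg C\le\rho\deg a_r$ and $\deg A\le\deg C+\rho$.
Thus $\delta=\rho\,(1+\deg a_r)$ is as required.
\end{proof}

\subsubsection{Positive characteristic}

Let $K$ have characteristic $p$. Here the bound will be an explicit number,
and the equation behind it need not be computed. We may therefore replace $K$
by its algebraic closure. This does not change the order of $\Phi$, and
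coprime polynomials remain coprime.

Let $D$ bound the degree of $P$ and $Q$ in each variable. Let $N$ be the total
number of variables in $x,y,s$, and put
\[
d=(D+1)^N,\qquad \delta=d\,p^{\,d}.
\]

\begin{lemma}\label{alg}
There are $r\le d$ and $a_0,\dots,a_r\in K[y,s]$, not all zero and of degree
at most $\delta$ in $s$, such that $\sum_{l=0}^r a_l\,\Phi^{p^l}=0$.
\end{lemma}

\begin{proof}
Write $\xi=(x,y,s)$. For $\rho\in\{0,\dots,p-1\}^N$, the {\em Cartier
operator} $\Lambda_\rho$ acts on $\calR$ by
\[
\Lambda_\rho\Bigl(\sum_m c_m\,\xi^m\Bigr)=\sum_m (c_{pm+\rho})^{1/p}\,\xi^m .
\]
It is additive and satisfies $\Lambda_\rho(UV^p)=\Lambda_\rho(U)\,V$.
Let $\calV$ be the space of all $U/Q$, where $U$ is a polynomial of degree at
most $D$ in each variable. We have
\[
\Lambda_\rho(U/Q)=\Lambda_\rho(UQ^{p-1})/Q ,
\]
and $UQ^{p-1}$ has degree at most $pD$ in each variable. Hence
$\Lambda_\rho(\calV)\subseteq\calV$.

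The space $\calW=\CT(\calV)$ contains $\Phi$ and has dimension $r\le d$.
Let $\Lambda_{\rho'}$ be a Cartier operator in the variables $(y,s)$ only.
Then $\Lambda_{\rho'}\circ\CT=\CT\circ\Lambda_{(0,\rho')}$, so
$\Lambda_{\rho'}(\calW)\subseteq\calW$.
Moreover, every $\Psi\in K[[y,s]]$ satisfies
\[
\Psi=\sum_{\rho'}(y,s)^{\rho'}\,(\Lambda_{\rho'}\Psi)^p .
\]
For a basis $\Psi_1,\dots,\Psi_r$ of $\calW$ it follows that
$\Psi_i=\sum_jc_{ij}\Psi_j^p$, where $c_{ij}\in K[y,s]$ has degree at most
$p-1$ in $s$.

Raise these equations to the powers $1,p,\dots,p^{r-1}$ and substitute them
into one another. We find that, for $0\le l\le r$, the series $\Phi^{p^l}$ is
a combination of $\Psi_1^{p^r},\dots,\Psi_r^{p^r}$ with coefficients in
$K[y,s]$ of degree at most $(p-1)(p^l+\cdots+p^{r-1})<p^r$ in $s$.
The $r+1$ coefficient vectors have length $r$, so they are linearly dependent.
By Cramer's rule there is a nontrivial dependence whose coefficients are, up
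to sign, zero or minors of size at most $r$. These have degree at most
$rp^r\le\delta$ in $s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bound} in characteristic $p$]
In Lemma~\ref{alg}, let $l_0$ and $l_1$ be the least and the greatest index
$l$ with $a_l\neq0$. Since $\Phi\neq0$, we have $l_0<l_1$. Comparing orders in
\[
a_{l_0}\Phi^{p^{l_0}}=-\sum_{l>l_0}a_l\,\Phi^{p^l}
\]
gives $\delta+p^{l_0}\ord\Phi\ge p^{l_0+1}\ord\Phi$, and (a) follows.

Next, $\Phi$ is a root of the polynomial
$\sum_{l\ge l_0}a_lZ^{p^l-p^{l_0}}$, whose coefficients lie in $E[s]$.
Its constant coefficient is $a_{l_0}$ and its leading coefficient is
$a_{l_1}$. If $\Phi=A/C$ in lowest terms, then $A$ divides $a_{l_0}$ and $C$
divides $a_{l_1}$ in $E[s]$. This proves (b).
\end{proof}

\subsection{Equivalence}

\begin{thm}\label{equiv}
Over every explicit field, it is decidable whether two weighted Parikh
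automata compute the same series.
\end{thm}

\begin{proof}
Construct an automaton for the difference $f$ of the two series, and let
$b_1,\dots,b_h$ be the sequence of Section~3 for this automaton.
In (\ref{phi}) take $v_i=b_i$ and $t_i=y_is$, so that
\[
\Phi=\sum_{e\in\N^h}f(b^e)\,y^e\,s^{e_1+\cdots+e_h}.
\]
Distinct vectors $e$ give distinct monomials. By Theorem~\ref{test}(b),
$f=0$ iff $\Phi=0$. By Proposition~\ref{bound}(a), this holds iff $f(b^e)=0$
for the finitely many $e$ with $e_1+\cdots+e_h\le\delta$. These values can be
computed.
\end{proof}

\subsection{Regularity}

If $f$ is recognizable, then every word satisfies a polynomial equation modulo
$J_f$. The point of the next lemma is that the degree of this equation can be
bounded in advance, without knowing whether $f$ is recognizable.

\begin{lemma}\label{minpoly}
Given a weighted Parikh automaton with series $f$, and a word $v$, one can
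compute $\delta\in\N$ such that the following holds. If $f$ is recognizable,
then $q(v)\in J_f$ for some monic polynomial $q$ over $K$ of degree $\delta+1$.
\end{lemma}

\begin{proof}
Let $y=(y',y'')$ consist of two $h$-tuples of variables, and put
\[
\varphi_j=\sum_{e,e'\in\N^h}f(b^e\,v^j\,b^{e'})\,(y')^e(y'')^{e'},
\qquad
\Phi=\sum_{j\ge0}\varphi_j\,s^j .
\]
This series has the form (\ref{phi}), for the words
$b_1,\dots,b_h,v,b_1,\dots,b_h$. Let $\delta$ be given by
Proposition~\ref{bound}.

Suppose that $f(w)=\alpha\,\nu(w)\,\beta$ for all $w$. Let
$Z^r+c_1Z^{r-1}+\cdots+c_r$ be the characteristic polynomial of $\nu(v)$.
By the Cayley--Hamilton theorem,
\[
\varphi_{j+r}+c_1\varphi_{j+r-1}+\cdots+c_r\varphi_j=0\qquad(j\ge0).
\]
Hence $C^*\Phi\in E[s]$, where $C^*=1+c_1s+\cdots+c_rs^r\in K[s]$.
Write $\Phi=A/C$ with $A,C\in E[s]$ coprime. Then $C$ divides $C^*$, and we
may normalize so that $C(0)=1$. By Proposition~\ref{bound}(b), both $A$ and
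$C$ have degree at most $\delta$.

We claim that $C\in K[s]$. As $C$ divides $C^*$ and $C(0)=1$, each coefficient
$c$ of $C$ is algebraic over $K$. So $c$ is integral over the factorial ring
$K[[y]]$, and hence lies in that ring. Let $c_0\in K$ be its constant term.
Then $c-c_0$ belongs to the field $K[c]\subseteq K[[y]]$ and is not a unit of
$K[[y]]$. Therefore $c=c_0$, which proves the claim.

Write $C=\sum_{j=0}^{\delta}C_js^j$ and put
$q(Z)=\sum_{j=0}^{\delta}C_jZ^{\delta+1-j}$. This polynomial is monic of
degree $\delta+1$. The coefficient of $s^{\delta+1}$ in $C\Phi=A$ is zero,
that is,
\[
\sum_{j=0}^{\delta}C_j\,\varphi_{\delta+1-j}=0 .
\]
Since the $C_j$ lie in $K$, comparing coefficients in $y$ gives
$f(b^e\,q(v)\,b^{e'})=0$ for all $e,e'$. By Theorem~\ref{test}(c),
$q(v)\in J_f$.
\end{proof}

\begin{thm}\label{regular}
Over every explicit field, it is decidable whether the series $f$ of a
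weighted Parikh automaton is recognizable. If it is, a weighted automaton
for $f$ can be computed.
\end{thm}

\begin{proof}
Apply Lemma~\ref{minpoly} to each of $b_1,\dots,b_h$, and let $\delta$ be the
largest of the resulting numbers. Let
\[
W=\bigl\{\,b^e\bigm| e\in\{0,\dots,\delta\}^h\,\bigr\}.
\]
This is a finite set of words, and it contains the empty word $\epsilon$.
For each $a\in\Sigma$, the algorithm looks for a matrix
$\nu(a)\in K^{W\times W}$ such that
\begin{equation}\label{hankel}
f(u\,a\,w)=\sum_{u'\in W}\nu(a)_{u,u'}\,f(u'w)
\qquad\text{for all }u,w\in W .
\end{equation}
This is a finite system of linear equations. If it has no solution for some
$a$, the algorithm rejects. Otherwise it picks any solutions and forms the
weighted automaton with matrices $\nu(a)$, whose initial vector is the unit
vector at $\epsilon$ and whose final vector is $(f(u))_{u\in W}$.
Using Theorem~\ref{equiv}, it accepts iff this automaton computes $f$.

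If the algorithm accepts, then $f$ is recognizable. Conversely, let $f$ be
recognizable. By Lemma~\ref{minpoly}, every power of $b_i$ is congruent modulo
$J_f$ to a linear combination of $b_i^0,\dots,b_i^{\delta}$. Together with
Theorem~\ref{test}(a), this shows that every word is congruent modulo $J_f$ to
a linear combination of words in $W$.

Applied to the words $ua$, this fact shows that (\ref{hankel}) is solvable.
Applied to an arbitrary word $w$, it shows that any solution satisfies
(\ref{hankel}) for all $w\in\Sigma^*$. So the column vectors
$F(w)=(f(uw))_{u\in W}$ satisfy $F(aw)=\nu(a)F(w)$ for all $a$ and $w$.
By induction $F(w)=\nu(w)F(\epsilon)$, and the entry of this vector at
$\epsilon$ is $f(w)$. The constructed automaton therefore computes $f$, and
the algorithm accepts.
\end{proof}

\subsection{Consequences for languages}

\begin{lemma}\label{zeroone}
Suppose that a weighted Parikh automaton over an explicit field computes the
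characteristic function $\chi$ of a language $L$. Then it is decidable whether
$L$ is regular, and if so a finite automaton for $L$ can be computed.
\end{lemma}

\begin{proof}
If $L$ is regular, then $\chi$ is recognizable. If $\chi$ is recognizable,
then the vectors $F(w)$ in the proof of Theorem~\ref{regular} lie in the
finite set $\{0,1\}^W$. The rule $F(aw)=\nu(a)F(w)$ makes them the states of a
deterministic automaton which reads its input from right to left and
recognizes $L$. So Theorem~\ref{regular} decides whether $L$ is regular.
\end{proof}

\begin{coro}\label{finamb}
It is decidable whether a given finitely ambiguous Parikh automaton, in
particular a weakly unambiguous one, accepts a regular language.
No bound on the ambiguity needs to be given.
\end{coro}

\begin{proof}
Let $f$ count the accepting runs, over $\Q$. Using Theorem~\ref{equiv}, search
for $c\ge1$ such that the pointwise product $\prod_{j=0}^c(f-j)$ is zero.
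The search ends because $f$ is bounded. Then $1-\prod_{j=1}^c(1-f/j)$ is the
characteristic function of the accepted language, and Lemma~\ref{zeroone}
applies.
\end{proof}

\begin{coro}\label{modp}
Let $K$ be a finite field. The supports of weighted Parikh automata over $K$
are effectively closed under Boolean operations, and their emptiness,
universality, inclusion and regularity problems are decidable.
In particular this holds for Parikh automata which accept a word iff its
number of accepting runs is not divisible by a fixed prime.
\end{coro}

\begin{proof}
The pointwise power $f^{|K|-1}$ is the characteristic function of the support
of $f$. Complement and intersection correspond to $1-\chi$ and $\chi\chi'$.
Emptiness, universality and inclusion thus reduce to Theorem~\ref{equiv}, and
regularity reduces to Lemma~\ref{zeroone}.
\end{proof}

\section{Conclusion}

Under the usual acceptance condition, inclusion and regularity are undecidable
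for Parikh automata. We have seen that the corresponding questions become
decidable when runs are counted in a field, whatever its characteristic.

Our procedures are far from efficient. The number $h$ is quasi-polynomial in
the number of states, and in characteristic $p$ our bound $\delta$ is doubly
exponential in $h$. We do not know the complexity of regularity, nor that of
emptiness under counting modulo $2$. A shorter test language would improve our
bounds for both.

It would also be interesting to allow more storage. Does equivalence remain
decidable if one of the counters may be tested for zero during the run?
The transition algebra then need not satisfy any polynomial identity, so the
proof of Theorem~\ref{test} does not carry over.

The most important question of this kind concerns the pushdown store.
Multiplicity equivalence of context-free grammars is open, as is equivalence
of unambiguous grammars, and Makarov \cite{Mak22} explains how polynomial
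identities obstruct the obvious attack. On a given bounded language, however,
multiplicity equivalence is decidable \cite{BCNSW23}. A computable bounded
test language for grammars, in the sense of Theorem~\ref{test}(b), would
therefore settle both problems. We do not know whether one exists.

\end{document}
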